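\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}\newcommand{\hol}{\mathcal O}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}\newcommand{\FF}{\mathcal F}\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Q.E.D. classes in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

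\begin{abstract}
Catanese proved that complex algebraic surfaces with the same Kodaira dimension $\kappa\le1$ are A.Q.E.D.-equivalent: they can be joined by birational maps, deformations with canonical singularities and quasi-\'etale morphisms. We investigate how far this theorem extends.

In each dimension $n\ge3$ there are infinitely many classes of each positive Kodaira dimension. In each large dimension there is a Fano variety which is birationally alone in its class, and there is a pencil of Calabi--Yau varieties which forms a class by itself. So in large dimension no value of $\kappa$ determines the class.

In the positive direction, all three-dimensional conic bundles and del Pezzo fibrations are equivalent to $\PP^3$.
\end{abstract}
\maketitle

\section{Introduction}

This article is about the range of validity of the main theorem of \cite{cat}. We work over $\C$, and first recall the relation introduced there.

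\begin{df}
A.Q.E.D.-equivalence is the equivalence relation on complete varieties with canonical singularities generated by
\begin{itemize}
\item[(1)] birational maps;
\item[(2)] flat proper algebraic families over a connected base, all of whose fibres have canonical singularities;
\item[(3)] quasi-\'etale morphisms, that is, surjective morphisms \'etale in codimension one.
\end{itemize}
\end{df}

The dimension $n$ and the Kodaira dimension $\kappa$ are constant on each class. They determine the class for curves and, by Catanese's theorem, for surfaces with $\kappa\le1$. Grunewald's appendix to \cite{cat} gives the opposite answer for surfaces of general type. Higher dimension is part of the Main Question of \cite{cat}, and to our knowledge it has remained open.

\medskip
{\bf Question:} for which pairs $(n,\kappa)$ is there only one class?

\begin{teo}\label{small}
There is an $n_0$ such that for every $n\ge n_0$ the following exist.
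\begin{itemize}
\item[(i)] A non-ruled terminal Fano $n$-fold $X$ such that every variety equivalent to $X$ is birational to $X$.
\item[(ii)] A family $(X_\psi)_{\psi\in\C}$ of terminal $n$-folds with $K\sim0$ and $H^1(\hol)=0$ such that every variety equivalent to $X_0$ is birational to some $X_\psi$.
\end{itemize}
\end{teo}

\begin{teo}\label{positive}
Let $n\ge2$, $1\le\kappa\le n$ and $(n,\kappa)\ne(2,1)$. Then the $n$-folds of Kodaira dimension $\kappa$ form infinitely many classes.
\end{teo}

Comparing with $\PP^n$ and with abelian varieties, we obtain

\begin{cor}
For $n\ge n_0$ and every $\kappa\in\{-\infty,0,\dots,n\}$ there is more than one class. For $\kappa\ge1$ there is only one class exactly when $\kappa=1$ and $n\le2$.
\end{cor}

Theorem \ref{small}(i) also answers Question 3 of \cite{cat}: isolated varieties exist. It gives negative answers to Question 6 and to the first quasi-\'etale unirationality question there. On the other hand, much of the case $\kappa=-\infty$ of Catanese's theorem does extend to dimension three.

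\begin{teo}\label{three}
A threefold birational to a conic bundle or to a del Pezzo fibration is equivalent to $\PP^3$. In particular, so is every uniruled threefold which is not rationally connected.
\end{teo}

These results leave the Question open for $\kappa\in\{-\infty,0\}$ and $3\le n<n_0$.

Theorem \ref{small} uses weighted hypersurfaces with very few monomials, found by a probabilistic argument. Their quotients are controlled by the following remark.

\medskip
{\bf Main Observation:} if the automorphism group of $X$ is a product of reflection groups of distinct prime orders, then $X$ has no non-trivial quasi-\'etale quotient.
\medskip

For $\kappa=1$ we use K3 surfaces of Picard number one over Shimura curves. Complete families of K3 surfaces were studied in \cite{bkps}. Rigid manifolds with $\kappa=1$ were known \cite{bg}, but those examples come from quotients of products of curves.

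For $\kappa\ge2$ we follow Grunewald's idea of using commensurability classes of lattices. We allow the lattices to have torsion, and so obtain an independent proof also for $n=\kappa=2$. Theorem \ref{three} develops Catanese's device of diagonal involutions.

\section{Elementary properties of the three operations}

We call a complete variety with canonical singularities \emph{canonical}. A \emph{family} is a flat proper morphism $\X\to T$ onto a smooth connected curve, with canonical fibres $X_t$. Families generate operation (2). We use the following known facts.

\begin{itemize}
\item[(F1)] Having canonical singularities is an open condition. In a family, $\X$ is canonical and $(\X,X_t)$ is plt \cite{kaw,km}. The plurigenera $P_m(X_t)$ are constant for divisible $m$ \cite{tak}.
\item[(F2)] A quasi-\'etale morphism is a birational morphism followed by a finite quasi-\'etale one. Finite quasi-\'etale covers of canonical varieties are canonical \cite[\S3]{cat}. So in (3) it suffices to consider finite covers and quotients by finite groups acting freely in codimension one.
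\item[(F3)] A divisor which is exceptional over a klt pair is uniruled \cite{hm}.
\item[(F4)] Suppose that uncountably many fibres are birational to members of a countable collection of algebraic families. Then, after a finite base change, $\X$ is birational over $T$ to a pull-back of one of them. This is the usual countability argument.
\end{itemize}

Let $\kappa_\sigma$ be Nakayama's numerical dimension, equal to $-\infty$ if $K$ is not pseudo-effective.

\begin{lem}\label{semi}
In a family, $\kappa_\sigma(X_t)\le\kappa_\sigma(X_0)$ for very general $t$.
\end{lem}

\begin{proof}
Let $A$ be the push-forward to $\X$ of an ample divisor on a projective resolution. The sheaves $\hol_\X(A+mK_\X)$ are flat over $T$. For divisible $m$ their restrictions to $X_0$ are the twists by $mK_{X_0}$ of one fixed torsion-free sheaf. Now apply semicontinuity.
\end{proof}

\begin{df}
A projective $\Q$-factorial terminal variety $X$ is \emph{tight} if one of the following holds.
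\begin{itemize}
\item[(T1)] $K_X$ is semiample. For each effective $D$ and all small $t>0$, the divisor $K_X+tD$ is nef, and it is ample if $D$ is big.
\item[(T2)] $X$ is Fano of Picard number one. Each effective $\Q$-divisor $D\equiv-2K_X$ has coefficients $<1/3$, and $a(E,X,D)>0$ for all exceptional $E$.
\end{itemize}
\end{df}

\begin{lem}\label{bir}
Let $X$ be tight, and let $X'$ be a canonical variety birational to $X$.
\begin{itemize}
\item[(i)] Every prime divisor of $X$ is a divisor on $X'$.
\item[(ii)] In case (T1), if $X'$ is projective and $K_{X'}$ is nef, then $X'\dashrightarrow X$ is an isomorphism. In both cases $\mathrm{Bir}(X)=\mathrm{Aut}(X)$.
\item[(iii)] A finite quasi-\'etale cover of $X'$ is birational to one of $X$. A finite group acting on $X'$ freely in codimension one acts on $X$ freely in codimension one.
\end{itemize}
\end{lem}

\begin{proof}
(i) Given a prime divisor $E\subset X$, choose $t>0$ such that $K_X+tE$ is nef and the exceptional discrepancies of $(X,tE)$ are positive. On a common resolution $f:R\to X$, $g:R\to X'$ write
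$$K_R+tE_R=f^*(K_X+tE)+G_1=g^*K_{X'}+G_2 .$$
Here $G_1\ge0$ is $f$-exceptional and $G_2\ge tE_R$. If $E$ is $g$-exceptional, so is $G_2$. As $G_2-G_1$ is $g$-nef, the negativity lemma gives $G_2\le G_1$, which is absurd.

(ii) If both canonical classes are nef, $X$ and $X'$ have the same discrepancies. Since $X$ is terminal, (i) shows that they are isomorphic in codimension one. If $H$ is ample on $X'$, then for small $t$ the divisor $K+tH$ is ample on both, so they are isomorphic. In case (T2) a birational self-map is an isomorphism in codimension one by (i), and it preserves the ample ray.

(iii) follows from (i) and (ii).
\end{proof}

The next two lemmas replace proper families by projective ones; compare \cite{moi}.

\begin{lem}\label{def1}
Suppose that the fibre $X_0$ of a family is birational to a variety $X$ satisfying (T1). Then there is a projective family $\Y\to T$ with $Y_t$ birational to $X_t$ for all $t$, and with $Y_0\cong X$.
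\end{lem}

\begin{proof}
By (F1) and Lemma \ref{semi}, $\kappa=\kappa_\sigma\ge0$ on a very general fibre. So this fibre has a good minimal model \cite[Theorem 4.3]{gl}. The relative canonical ring is finitely generated \cite{bchm}, so a projective resolution of $\X$ has a minimal model $\Y$ over $T$ \cite[Theorem 2.12]{hx}.

On a common resolution, the negativity lemma gives $f^*K_\X\ge g^*K_\Y$. Vertical divisors exceptional over $\X$ have positive discrepancy, by (F1), so they do not appear on $\Y$. Thus $Y_t$ is the transform of $X_t$, and $(\Y,Y_t)$ is plt. Restricting the inequality to the transform of $X_t$ shows that $Y_t$ is canonical. Lemma \ref{bir}(ii) gives $Y_0\cong X$.
\end{proof}

\begin{lem}\label{def2}
Let $X$ satisfy (T2) and $\Ext^1(\Omega_X,\hol_X)=0$. If one fibre of a family is birational to $X$, then all fibres are.
\end{lem}

\begin{proof}
If $D\equiv-cK_X$ is effective and $1<c\le2$, then (T2) shows that $K+D$ is big on every normal projective model of $X$. Here $D$ is replaced by its strict transform. We deduce:

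\smallskip
$(*)$ \emph{Let $S'$ be a normal projective model of $X$, with $\Theta\ge0$ and $K_{S'}+\Theta$ not big. Then every prime divisor of $X$ is a divisor on $S'$, of coefficient $<1/3$ in $\Theta$. Moreover $K_X+\Theta_X$ is not ample.}

\step{Step I) Nearby fibres.} Let $X_0$ be birational to $X$. Take a resolution $\W$ of $\X$, projective over $T$, whose central fibre is supported on a normal crossing divisor $S+F$, where $S$ is the transform of $X_0$. Choose a general ample $\Q$-divisor $A$ with $K_\W+S+\frac13F+A$ ample. Run the $(K_\W+S+\frac13F)$-MMP over $T$ with scaling of $A$. By Lemma \ref{semi} and \cite{bchm} it ends with a Mori fibre space.

On the $i$-th model $\W_i$, the divisor $K+S+\frac13F+\lambda A$ is nef for $\lambda_{i+1}\le\lambda\le\lambda_i$. As long as $S$ is not contracted, its transform $S_i$ is normal. Let $D_\lambda$ be the restriction of this divisor to $S_i$.

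If the next contraction lowers the dimension of $S_i$, then $D_{\lambda_{i+1}}$ is not big. Otherwise $D_{\lambda_{i+1}}$ is big on $S_i$ exactly when it is big on $S_{i+1}$. Take the first $i$ for which it is not big, and put $S'=S_i$, $\mu=\lambda_{i+1}$. Then $\mu<\lambda_i$.

By adjunction $D_\lambda=K_{S'}+\Phi+\lambda B$, where $B=A|_{S'}\geq0$ and $\Phi$ is the different of $\frac13F$. The non-zero coefficients of $\Phi$ are at least $1/3$. By $(*)$, the map $S'\dashrightarrow X$ extracts no divisor, $\Phi$ is exceptional over $X$, and $K_X+\mu B_X$ is not ample. This last divisor is the push-forward of a nef divisor, so it is numerically trivial.

Take $\lambda$ slightly larger than $\mu$. On a common resolution, $D_\lambda-(K_X+\lambda B_X)$ is exceptional and nef over $X$, hence $\le0$. By (T2), its coefficient is positive along any divisor of $S'$ which is exceptional over $X$. So there is no such divisor. Therefore $S'\cong X$ and $\Phi=0$.

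Since $\W_i$ is $\Q$-factorial, the transform of $F$ is disjoint from $S'$. By connectedness it is empty. So the central fibre of $\W_i$ is $X$, and by rigidity so are the nearby fibres.

\step{Step II) Special fibres.} By (F4) we may assume that $\X$ is birational to $X\times T$ over $T$. Let $0$ now be any point. Shrink $T$ so that the fibres correspond birationally away from $0$. Choose a horizontal prime divisor $D\subset\X$ which is not contracted on $X\times T$ and does not contain the centre of $E=X\times0$.

The variety $X\times T$ is $\Q$-factorial because $H^1(\hol_X)=0$. Choose $c$ with $K+cD\equiv_T0$ on it. By (T2) and inversion of adjunction, $(X\times T,E+cD)$ is lc near $E$, and its horizontal exceptional discrepancies are positive. Hence
$$a(P,X\times T,E+cD)\ge a(P,\X,X_0)$$
for every prime divisor $P$ on $\X\setminus D$. By the negativity lemma over $\X\setminus D$, the same holds for $P=E$. Thus $a(E,\X,X_0)\le-1$, and (F1) forces $E=X_0$.
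\end{proof}

\section{Construction of an exponent matrix}

Let $I,J$ be disjoint finite sets of primes with $|I|+|J|=N$. Let $C=(C_{ji})_{j\in J,i\in I}$ be a matrix of non-negative integers. Consider the $N$ monomials
\begin{equation}\label{mon}
x_i^{\,i}\quad(i\in I),\qquad y_j^{\,j}\prod_ix_i^{C_{ji}}\quad(j\in J).
\end{equation}
Let $A$ be the square matrix whose rows are their exponent vectors. As in the transposition rule of \cite{bh}, put $q=A^{-1}\one$ and $p=(A^{T})^{-1}\one$. Explicitly,
$$q=\Big(\frac1i,\frac{\alpha_j}j\Big),\quad p=\Big(\frac{\beta_i}i,\frac1j\Big),\quad\text{where }\ \alpha_j=1-\sum_i\frac{C_{ji}}i,\quad\beta_i=1-\sum_j\frac{C_{ji}}j .$$
Both vectors have coordinate sum
$$s=\sum_i\frac1i+\sum_j\frac1j-\sum_{i,j}\frac{C_{ji}}{ij}.$$
The number $s$ is $i$-integral exactly when $\beta_i\equiv0\bmod i$, and $j$-integral exactly when $\alpha_j\equiv0\bmod j$. We give the variables the degrees $q$.

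\begin{prop}\label{matrix}
Let $N$ be large and $M=\lceil10N\log N\rceil$. For $\e=0$, and also for some $\e\in(0,M^{-4})$, there are $I,J,C$, with all primes $\le M$, such that:
\begin{itemize}
\item[(a)] $\alpha_j,\beta_i\ge1/4$, and every row and column of $C$ has at least five entries equal to $1$;
\item[(b)] $s=1+\e$, and $\alpha_j\equiv0\bmod j$ for all $j$;
\item[(c)] the only monomials of degree $1$ are those in \eqref{mon} and, if $\e=0$, the product of all the variables;
\item[(d)] if $v\in\Z^N_{\ge0}$ has a zero entry, $p\cdot v\le3/2$, and $p\cdot v$ is $j$-integral for all $j\in J$, then $v$ is zero or a column of $A$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\ell=\lfloor N/5\rfloor$ and $L=M^{9/10}$. Call the primes in $(M/2,M]$ \emph{large}; there are $(5+o(1))N$ of them.

\step{Step I) The primes.} Choose distinct large primes $a_1,b_1,\dots,a_\ell,b_\ell$ such that no four consecutive ones satisfy a non-trivial integral linear relation with coefficients of size $\le M^{1/5}$. This is possible because the relations exclude only $O(M^{4/5})$ values for each new prime. Put $I_2=\{a_k\}$, $J_2=\{b_k\}$, and
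$$w_k=\Big(\frac1{a_k}+\frac1{a_{k+1}}\Big)\Big(\frac1{b_k}+\frac1{b_{k+1}}\Big),\qquad r_0=\frac L2\sum_{k<\ell}w_k\asymp\frac{M^{-1/10}}{\log M}.$$

We take $I=I_0\cup I_1\cup I_2$ and $J=J_0\cup J_1\cup J_2$. Start with $I_0=J_0=\emptyset$, and with sets $I_1,J_1$ of about $3N/10$ further large primes each, so that the total is $N$. Alternately on the two sides, remove a prime from $I_1$ or $J_1$ and put into $I_0$ or $J_0$ the next unused prime of $[M^{1/4},M^{9/10}]$. Write
$$\sigma=\sum_I\frac1i,\qquad\tau=\sum_J\frac1j,\qquad\bar s=\sigma+\tau-\frac12\sum_{(j,i)\notin J_2\times I_2}\frac1{ij}.$$
Throughout, $\bar s=2\sigma-\sigma^2/2+o(1)$, and each exchange alters $\bar s$ by $O(M^{-1/4})$. The available reciprocals sum to $\log3.6+o(1)>2(2-\sqrt2)$. So we can stop with
$$\bar s=1+r_0+O(M^{-1/4}),\qquad \sigma,\tau=2-\sqrt2+o(1)<0.6,\qquad |I_1|,|J_1|\ge\ell .$$

In the case $\e>0$, call $a_1,\dots,a_5$ \emph{special}. Take $\e=k/(a_1\cdots a_5)$ with $1\le k\le10^5+1$, chosen so that $-\e$ is not of the form $\sum_{\nu\le5}g_\nu/a_\nu$ with integers $-1\le g_\nu\le8$. In the case $\e=0$ no prime is special.

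\step{Step II) Random entries.} The entries with $i\notin I_2$ and $j\notin J_2$ are independent fair bits. Next, independently for each $i\notin I_2$, the entries $C_{ji}$ with $j\in J_2$ are fair bits conditioned on $\beta_i\equiv0\bmod i$. Symmetrically, each row $j\notin J_2$ is completed by fair bits conditioned on $\alpha_j\equiv0\bmod j$.

Let $R\subset J_2$ have at least $M/\log^3M$ elements, and let $\theta\not\equiv0\bmod i$. For at most $4\eta M$ integers $j\le M$ is the residue of $\theta/j$ within $\eta i$ of zero. Take $\eta=1/(8\log^3M)$. For fair bits $\xi_j$, the non-trivial Fourier coefficients of $\sum_{j\in R}\xi_j/j\bmod i$ are then at most $\exp(-cM/\log^9M)$. So this sum takes each value with probability $(1+o(1))/i$. The conditioning is therefore possible, and:

\smallskip
$(\dagger)$ \emph{The columns $i\notin I_2$ are independent. In each, the law of the entries outside $R$ agrees, up to a factor $1+o(1)$, with that of independent fair bits.}
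\smallskip

The same holds for rows. Let $s_0$ be the value of $s$ when the block $J_2\times I_2$ is zero. Apply Hoeffding's inequality to the unconditioned block and to each conditioned part; conditioning multiplies probabilities by at most $2M$. With probability $1-o(1)$ we get $s_0=\bar s+O(M^{-1/5})$, and every row and column contains five ones.

\step{Step III) A test.} Let $f\in\Z_{\ge0}^J$ have $\sum f_j\le6M$. Call $f$ \emph{trivial} if there is an integer $0\le t\le\log^2M$ with $f_j\equiv t\bmod j$ for all $j$. For $i\in I_1$ let $r_i\in[0,i)$ be the residue of $\sum_jC_{ji}f_j/j$.

\smallskip
{\bf Claim:} with probability $1-o(1)$, every non-trivial $f$ has $\sum_{I_1}r_i>2M$.
\smallskip

If the sum is at most $2M$, then three quarters of the $r_i$ are at most $h=8M/\ell=O(\log M)$. Half of the $f_j$ with $j\in J_2$ are at most $12M/\ell$. So some value $t\le12M/\ell$ is taken on a set $R\subset J_2$ as in Step II. Since $\beta_i\equiv0$,
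$$r_i\equiv t+\sum_{j\notin R}C_{ji}\,\frac{f_j-t}j\pmod i .$$
Let $m$ be the number of $j$ with $f_j\ne t$.

Suppose first that $m\ge\ell/\log^2M$. At most twelve of these $m$ coefficients vanish modulo $i$. By Fourier inversion and H\"older's inequality, a sum of $m$ fair bits with non-zero coefficients takes any value with probability at most
$$\frac1i\sum_{\theta\bmod i}|\cos(\pi\theta/i)|^m\le\frac1i+O(m^{-1/2}).$$
So by $(\dagger)$, $r_i\le h$ has probability at most $M^{-1/3}$. The claim fails for $f$ with probability at most $2^NM^{-\ell/4}$. The number of all $f$ is at most $\binom{6M+N}{N}=e^{O(N\log\log M)}$, so the union bound applies.

Suppose next that $m<\ell/\log^2M$. There are only $e^{o(N)}$ such $f$. Since $f$ is non-trivial, we can choose $j$ not dividing $f_j-t$. For $|\lambda|\le h$, the integer $f_j-t-\lambda j$ is non-zero and $O(M\log M)$, so it has at most one large prime factor. Hence, for all but $2h+1$ primes $i\in I_1$, at most one of the two values of $C_{ji}$ gives $r_i\le h$. That event thus has probability at most $\frac12+o(1)$, and the claim fails for $f$ with probability at most $e^{-cN}$.

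This proves the claim. The same argument proves it with $I$ and $J$ interchanged. We fix an outcome with all the properties of Steps II and III.

\step{Step IV) The remaining block.} Let $a,a',b,b'$ be $a_k,a_{k+1},b_k,b_{k+1}$. We show that every multiple of $1/(aa'bb')$ in $[Lw_k/3,\,2Lw_k/3]$ has the form $\sum n_{ji}/(ij)$, summed over $i\in\{a,a'\}$ and $j\in\{b,b'\}$, with integers $0\le n_{ji}\le L$.

The integral solutions form a non-empty coset of the rank three lattice $\Lambda\subset\Z^4$ on which the sum vanishes. There is a real solution with four equal coordinates in $[L/3,2L/3]$. So it suffices to show that $\Lambda$ has covering radius $O(M^{17/20})$. By the transference theorem \cite{ban}, the covering radius times the length of a shortest non-zero dual vector is bounded by an absolute constant.

A dual vector has coordinates $z_{ji}-\theta/(ij)$, with $z\in\Z^4$ and $\theta\in\R$. Suppose its length is at most $M^{-17/20}$. Then the integers
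$$v_j=az_{ja}-a'z_{ja'},\qquad u_i=bz_{bi}-b'z_{b'i}$$
are $O(M^{3/20})$, and they satisfy $bv_b-b'v_{b'}=au_a-a'u_{a'}$. By Step I they vanish. So $ijz_{ji}$ is constant, and the dual vector is zero. This proves the assertion.

The number $r=s_0-1-\e=(1+o(1))r_0$ has only primes of $I_2\cup J_2$ in its denominator, each at most once. Put $u=r/\sum w_k=(\frac12+o(1))L$. For $k<\ell-1$ choose successively multiples $\nu_k$ of $1/(a_ka_{k+1}b_kb_{k+1})$ such that
\begin{itemize}
\item $r-\nu_1-\dots-\nu_k$ has denominator prime to $a_kb_k$;
\item $\nu_1+\dots+\nu_k$ is within $4/M^2$ of $u(w_1+\dots+w_k)$.
\end{itemize}
This is possible because the first condition lets us change $\nu_k$ by multiples of $1/(a_{k+1}b_{k+1})$. Let $\nu_{\ell-1}$ be what remains of $r$.

Each $\nu_k$ is represented by a $2\times2$ block as above. We let the block $J_2\times I_2$ of $C$ be the sum of these blocks. Then $s=1+\e$, which gives (b), and also $\beta_i\equiv0$ for all non-special $i$. The new entries add at most $4L$ to any row or column sum, so (a) holds. They do not affect Step III.

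\step{Step V) Properties (c) and (d).} Let $x^ey^f$ have degree $1$. Integrality at $i$ gives $e_i\equiv\sum_jC_{ji}f_j/j\bmod i$. Since $\sum f_j\le4M$ and $\sum e_i\le M$, Step III shows that $f$ is trivial. Write
$$f_j=t+jn_j,\qquad e_i=t+\sum_jC_{ji}n_j+g_i ,$$
where $n_j\ge0$ and $\sum n_j\le4$. Then
$$1=ts+\sum_jn_j+\sum_ig_i/i .$$
We have $g_i/i\ge-o(1)$. Moreover $i$ divides $g_i$, so that $g_i\geq 0$, unless $i$ is special and $t>0$. If $t=0$ or $\e=0$, we obtain exactly the monomials in (c).

Otherwise $t=1$, $n=0$, and $g_i=0$ for non-special $i$. Then $\sum_{\nu\le5}g_{a_\nu}/a_\nu=-\e$ with all $g_{a_\nu}\ge-1$, hence all $g_{a_\nu}\le8$. This was excluded in Step I.

For (d) we run the same argument with $I$ and $J$ interchanged; now no prime is special. It shows that $v$ is $t\one$ plus a sum of columns of $A$. The zero entry forces $t=0$. Each column contributes $1$ to $p\cdot v$, so there is at most one.
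\end{proof}

\section{Proof of Theorem \ref{small}}

Take $N=n+2$ in Proposition \ref{matrix}, and put $d=\prod_{i\in I}i$. By (b) the weights $w=dq$ are integers. Let $f_0$ be the sum of the monomials \eqref{mon}, let $\Pi$ be the product of all variables, and put
$$X=X_\psi=\{f:=f_0+\psi\Pi=0\}\subset\PP(w).$$
When $\e>0$ we always take $\psi=0$. Let $\hat X$ be the affine cone and $R$ its coordinate ring.

\step{Step I) Divisors and covers.} The rows of $A$ are independent. So $\hat X$ is smooth along any coordinate stratum on which $f$ restricts to a non-empty sum of monomials \eqref{mon}. Its singular points therefore lie in $\{x=0\}$ or, if $\psi\ne0$, in the open torus.

At a singular point of the torus the vector of monomials \eqref{mon} equals $-\psi\Pi\,p$. So these points form finitely many $\C^*$-orbits. The logarithmic Hessian there is proportional to the covariance form of the rows of $A$ for the probability vector $p$. Its kernel is $\C q$, so these orbits are ordinary double points of $X$.

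Outside $\{x=0\}$, a non-trivial stabilizer in $\C^*$ contains some $\mu_i$, $i\in I$. This group acts non-trivially on $x_i$, and on $y_j$ whenever $C_{ji}=1$. By (a), there is thus an open set $V\subset\hat X$, with complement of codimension $\ge4$, which is smooth and on which $\C^*$ acts freely.

Grothendieck's theorems on complete intersections \cite[X 3.4, XI 3.14]{sga} now show that $R$ is factorial and that $V$ has no non-trivial finite \'etale cover. Hence $\mathrm{Cl}(X)=\Z$, and $X$ is $\Q$-factorial with no non-trivial quasi-\'etale cover. By adjunction $K_X=\hol_X(-\e d)$.

\step{Step II) Deformations.} Put $U=V/\C^*$. Since $R$ is Cohen--Macaulay, $H^1(\hol_V)=H^2(\hol_V)=0$. The Euler and normal sequences give
$$\Ext^1(\Omega_X,\hol_X)\subset H^1(U,T_U)=H^1(V,T_V)^{\C^*}=(R/\mathrm{Jac}(f))_d .$$
We now use (c) and the invertibility of $A$. If $\e>0$ this space is zero. If $\e=0$ it is spanned by $\Pi$, so the family $(X_\psi)$ is complete at every $\psi\in\C$.

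\step{Step III) Automorphisms.} Each variable is the only monomial of its degree. Indeed, otherwise we could substitute for one factor $x_i$ or $y_j$ in the corresponding monomial \eqref{mon}, contradicting (c). So every automorphism of $X$ is diagonal.

Using $\C^*$ we may assume that it preserves $f$. Using $\mu_d=\prod\mu_i$ we may further assume that it fixes all $x_i$. Thus $\mathrm{Aut}(X)\subset\prod_j\mu_j$, where $\mu_j$ acts on $y_j$ alone. Every non-trivial subgroup contains some $\mu_j$, which fixes the divisor $y_j=0$. So no non-trivial group acts freely in codimension one.

\step{Step IV) Singularities.} Take a toric resolution of $\PP(w)$ whose fan refines the normal fan of the Newton simplex of $f$. The transform $\tilde X$ of $X$ is transversal to the boundary strata, and is smooth apart from the double points.

A boundary divisor corresponds to a vector $u\in\Z^N+\R q$ with smallest coordinate $0$. Let $m$ be the smallest coordinate of $Au$, and put $v=Au-m\one$. Write $|\cdot|$ for the coordinate sum. By adjunction, the trace of this divisor on $\tilde X$ has log discrepancy
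$$a_u=|u|-m=p\cdot v+m\e$$
over $X$. We have $v\in A\Z^N+\Z\one$, so $p\cdot v\in\Z+\Z s$ is $j$-integral for all $j$. If $u$ is not a coordinate vector, then $v$ is neither zero nor a column, and (d) gives $a_u>3/2$.

Hence every exceptional divisor over $X$ has log discrepancy $>3/2$. In particular $X$ is terminal, and for $\e=0$ it satisfies (T1).

\step{Step V) Property (T2) for $\e>0$.} Keep the notation of Step IV. If $u$ vanishes at some $x_i$, then $m=0$. Otherwise it vanishes at some $y_j$, and
$$m\le\sum_iC_{ji}u_i=\sum_i\frac{C_{ji}}i(v_i+m)\le\tfrac34(|v|+m).$$
In both cases $m\le3|v|$. So $x_i^{\,i}$ vanishes to order $v_i+m\le4|v|\le16M\,a_u$. Since the boundary of $\tilde X$ has normal crossings, $(X,\frac1{16M}\mathrm{div}\,x_i^{\,i})$ is lc.

Log canonicity on $X$ is equivalent to log canonicity on $\hat X\setminus0$. Let $E$ be a divisor over $\hat X\setminus0$, with log discrepancy $a$. We use a norm argument, as in \cite{jk}.

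The monomial $x_i^{\,i}$ is a linear combination of the logarithmic derivatives of $f$. So a general constant vector field $\partial$ has $\ord_E\partial f\le16Ma$. Projection along $\partial$ is a finite map $\hat X\to\C^{N-1}$, ramified along $\partial f=0$. The valuation induced by $\ord_E$ on $\C^{N-1}$ therefore has log discrepancy at most $(1+16M)a$.

Let $g\in R$ be non-zero of $q$-degree $k$. The ordinary degrees of $f$ and $g$ are at most $4M$ and $4Mk$. So the norm of $g$ is a polynomial of degree at most $16M^2k$, and it is divisible by $g$. The log canonical threshold of a polynomial is at least the inverse of its degree. Hence
$$\ord_Eg\le16M^2k(1+16M)a\le300M^3ka .$$
An effective $D\equiv-2K_X$ has $q$-degree $2\e<2M^{-4}$. So along every divisor over $X$, the order of $D$ is at most $600/M$ times the log discrepancy. Together with Step IV this gives (T2).

\step{Step VI) Conclusion.} By Lemma \ref{bir} and Steps I and III, operation (3) never changes the birational class of $X_\psi$. For $\e>0$, neither does operation (2), by Lemma \ref{def2}. Since $\mathrm{Bir}(X)$ is finite, $X$ is not ruled. This proves (i).

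Let $\e=0$, and let $\X\to T$ be a family with one fibre birational to some $X_\psi$. By Lemma \ref{def1} and Step II, the same holds for the nearby fibres. By (F4) we may assume that $\X$ is birational to the pull-back $\mathcal Z$ of the pencil under a map $\psi:T\to\PP^1$.

Near a fibre with $\psi\neq\infty$, the total space $\mathcal Z$ is canonical. A fibre with $\psi=\infty$ is the toric boundary of $\PP(w)$. Near it, $\mathcal Z$ is klt by inversion of adjunction \cite{kwk}, since the general fibre is terminal.

No fibre of $\X$ is uniruled, by (F1). So by (F3) each is birational to a component of the corresponding fibre of $\mathcal Z$. The components of the toric boundary are rational, so the value $\infty$ does not occur. This proves (ii). \qed

\section{Proof of Theorem \ref{positive} for $\kappa=1$}

Write $n=2r+1$ or $n=2r+2$, with $r\ge1$.

\step{Step I) A Shimura curve.} Let $F$ be a totally real field of degree $7$. By \cite[Theorem A]{bgs} there is a projective K3 surface, of some degree $2d$, whose transcendental lattice $\Lambda_0$ has rank $21$ and real multiplication by $F$. So $V=\Lambda_0\otimes\Q$ is a ternary quadratic space over $F$, with the trace form. In $V_\R=\bigoplus V_\tau$, one summand $V_\sigma$ has signature $(2,1)$ and the other six are negative definite.

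Let $\D$ be a component of the period domain of $V_\sigma$; it is a disc. A very general point of $\D$ gives Picard number one. The $F$-linear isometries of determinant $1$ preserving $\Lambda_0$ and $\D$ form a cocompact Fuchsian group $\Gamma_0$.

A root $\alpha$ (a vector with $\alpha^2=-2$) is orthogonal to at most one point of $\D$, and $\alpha^\perp$ meets $\D$ transversally. For $\Lambda\subset\Lambda_0$ of finite index put $N(\Lambda)=\sum\alpha^\perp\cap\D$, summed over the pairs $\pm\alpha$ of roots of $\Lambda$. Take any torsion-free subgroup of finite index in $\Gamma_0$ preserving $\Lambda$. On the quotient curve, set
$$\delta(\Lambda)=\deg N(\Lambda)/\deg K .$$
This number does not depend on the subgroup.

Call $z\in\D$ \emph{special} if it lies in $N(\Lambda_0)$ or is an elliptic point of $\Gamma_0$. There are finitely many orbits of special points. For special $z$, the space $L_z=z^\perp\cap V$ is an $F$-line. The plane $L_z^\perp$ is definite at every real place, so its discriminant field is a CM extension of $F$.

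\step{Step II) Lattices.} Let $p$ be a large prime whose Frobenius is complex conjugation in the Galois closure of these CM fields. Then $p$ splits completely in $F$, and the primes above it are inert in each CM field. So $\Lambda_0/p\Lambda_0=V_1\oplus\dots\oplus V_7$ is an orthogonal sum of ternary spaces over $\mathbb F_p$. In each $V_k$, every $L_z$ gives a non-isotropic line whose orthogonal plane is anisotropic.

Fix a non-zero isotropic $v_1\in V_1$. Consider the vectors $v=(v_1,\dots,v_7)$ for which $v^2$ is $-2d$ times a non-zero square, and put
$$\Lambda_v=\{x\in\Lambda_0:\ x\cdot v\equiv0\bmod p\}.$$
This lattice has the signature and discriminant form of the primitive K3 lattice of degree $2dp^2$, so it is isomorphic to it \cite{nik}.

There are at least $p^{18}/3$ such vectors $v$. A root orthogonal to a special point has non-zero component in $V_2$, so it lies in $\Lambda_v$ for at most $p^{17}$ of them. By averaging we can choose $v$ with $\delta(\Lambda_v)\le3\delta(\Lambda_0)/p$. Two further properties hold.

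\smallskip
(A) \emph{An isometry $\gamma$ of $\Lambda_v$ which preserves $\D$ and fixes a point $z\in\D$ is $\pm1$.}

Indeed, $\gamma$ preserves $V_\sigma$, hence all its conjugates, so it is $F$-linear. It preserves $\Lambda_0=\{x\in\Lambda_v^\vee:px\in\Lambda_v\}$. Thus $\pm\gamma\in\Gamma_0$, and $v_1$ is an eigenvector of $\gamma$. But a non-trivial rotation about $L_z$ has order prime to $p$, so its eigenvectors in $V_1$ lie in the axis or in the anisotropic plane. None of them is isotropic.

\smallskip
(B) \emph{The roots of $\Lambda_v$ orthogonal to a point $z$ span a lattice of rank $<7$.}

They lie in $L_z\cap\Lambda_v$. This has index $p$ in $L_z\cap\Lambda_0$, because $v_1$ is not in the anisotropic plane. But the discriminant of a root lattice of rank $7$ has no prime factor $>7$.
\smallskip

Using $r$ distinct primes, choose such lattices $\Lambda_1,\dots,\Lambda_r$ with $\sum\delta(\Lambda_k)<1$.

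\step{Step III) The varieties.} An isometry is \emph{stable} if it acts trivially on the discriminant group; $-1$ is not stable. Let $\Gamma$ be the group of $r$-tuples of stable isometries of the $\Lambda_k$ which preserve $\D$ and induce the same map on it. By (A), $\Gamma$ acts freely, so $C=\D/\Gamma$ is a compact curve of genus $\ge2$.

By the Torelli theorem, $\Lambda_k$ defines a projective family $X_k\to C$ of polarized K3 surfaces with Du Val singularities. Put $X=X_1\times_C\dots\times_CX_r$. We write $\pi:X'\to C'$ for its pull-back to any finite \'etale cover of $C$. The letter $E$ denotes a point if $n$ is odd, and an arbitrary elliptic curve if $n$ is even.

Let $\CC$ be the collection of canonical varieties birational to a projective variety $Y$ having a finite \'etale cover of the form $X'\times E$. We shall prove that $\CC$ is a union of classes. The degrees of the K3 factors of a very general fibre of the Iitaka fibration determine the $r$ primes, so this will give infinitely many classes.

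The fibres of $\pi$ are canonical and the general one is smooth. So $X'$ is terminal. It is a local complete intersection, smooth in codimension two. Its canonical class is the pull-back of $K_{C'}+\sum\mathcal L_k$, where $\mathcal L_k$ is the Hodge bundle. Since $T_\D=\mathrm{Hom}(z,z^\perp/z)$ inside $V_\sigma$, we have $\deg\mathcal L_k=\deg K_{C'}$. Hence $\kappa=1$.

All fibres over $C'\times E$ are irreducible. The Picard group of a very general one is generated by the polarizations $H_k$. So $X'\times E$ is $\Q$-factorial, and an effective divisor $D$ is $\Q$-linearly equivalent to $\sum d_kH_k+D'$, with $d_k\ge0$ and $D'$ pulled back from $C'\times E$.

Either $D'$ has positive degree on $E$, or $D$ is pulled back from $X'$. In both cases $D$ becomes nef after adding enough fibres of $\pi$, and ample if $D$ is big. So $X'\times E$ satisfies (T1), and therefore so does every $Y$.

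\step{Step IV) Rigidity.} Let $\mathcal T_k$ be the bundle on $C'$ of tangent spaces to the Kuranishi spaces of the fibres of $X_k$. Let $\mathcal P_k=\mathrm{Hom}(\mathcal L_k,\mathcal L_k^\perp/\mathcal L_k)$ be the tangent bundle of the unpolarized period domain, pulled back to $C'$.

The Kuranishi space is the quotient of a germ of the period domain by the Weyl group of the singularities \cite{bw}. The Jacobian of this quotient map is the product of the positive roots. Therefore
$$\mathcal P_k\subset\mathcal T_k\subset\mathcal P_k(N(\Lambda_k)),$$
and the kernel of $\mathcal P_k\to\mathcal T_k$ at $z$ is the span of the roots orthogonal to $z$.

At a special point the tangent line to $\D$ is the $\sigma$-component of $L_z$. If it lay in the span of the roots, so would its seven conjugates, contrary to (B). So $T_{C'}$ is a subbundle of $\mathcal T_k$, and $\mathcal Q=(\bigoplus\mathcal T_k)/T_{C'}$ is locally free.

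Each $\mathcal P_k$ is the sum of $T_{C'}$ and of $\mathcal L_k^{-1}$ tensored with a unitary flat bundle. Hence $\mathcal Q$ embeds into a semistable bundle of slope
$$\Big(-1+\sum\delta(\Lambda_k)\Big)\deg K_{C'}<0 ,$$
and $H^0(\mathcal Q)=0$.

A K3 surface with Du Val singularities has $H^1(\hol)=0$ and $\Ext^i(\Omega,\hol)=0$ for $i\ne1$. The K\"unneth formula and the relative cotangent sequence therefore give
$$H^0(T_{X'})=0,\qquad\Ext^1(\Omega_{X'},\hol_{X'})=H^0(C',\mathcal Q)=0 .$$

\step{Step V) Quasi-\'etale morphisms.} We use Lemma \ref{bir}(iii). Quasi-\'etale covers of $Y$ are \'etale by purity \cite[X 3.4]{sga}. The fibres of $\pi$ are simply connected, so these covers lie in $\CC$.

For quotients it suffices to show that a finite group acting on $Y$ freely in codimension one acts freely. An element with a fixed point lifts to an automorphism $\gamma$ of finite order, with a fixed point, of the universal cover $(X\times_C\D)\times\tilde E$. It preserves the Iitaka fibration, so it acts on $\D$. It also permutes the compact fibres over $\D\times\tilde E$.

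The very general compact fibre is a product of K3 surfaces of Picard number one and distinct degrees. Isomorphisms between such products respect the factors and their polarizations, and they do not move in families. By the Torelli theorem and countability, $\gamma$ acts on $X\times_C\D$ as an element of $\Gamma$. This element has a fixed point, so it is trivial.

If $\gamma\ne1$, then $\tilde E=\C$, and $\gamma$ acts on it by $u\mapsto\zeta u+b(x)$ with $\zeta\ne1$. Such a map fixes a divisor, a contradiction.

\step{Step VI) Deformations.} Let $\X\to T$ have one fibre in $\CC$. By Lemma \ref{def1}, the nearby fibres are birational to projective small deformations of some $Y$. These have \'etale covers which are small deformations of $X'\times E$. By Step IV,
$$\Ext^1(\Omega_{X'\times E},\hol)=H^1(T_E)\oplus\big(H^1(\hol_{C'})\otimes H^0(T_E)\big).$$
So a complete family of deformations is given by the pull-backs to $X'$ of topologically trivial principal elliptic bundles over $C'$. An algebraic bundle of this kind becomes a product after an \'etale base change. Thus the nearby fibres lie in $\CC$.

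Now let $t\in T$ be arbitrary. By (F4), after a base change the generic fibre has a quasi-\'etale cover birational to $X'\times E_\eta$. After a further base change, Abhyankar's lemma makes the induced cover of $\X$ unramified along $X_t$, and $E_\eta$ has a regular semistable model $\mathcal E$.

By purity, a component $Z$ over $X_t$ of the cover normalizes to a quasi-\'etale cover of $X_t$. So $Z$ is not uniruled. By (F3) it is birational to a component of $X'\times\mathcal E_t$. Hence $\mathcal E_t$ is smooth, and $X_t\in\CC$ by Step V. \qed

\section{Proof of Theorem \ref{positive} for $\kappa\ge2$}

\begin{prop}\label{lattices}
For each $k\ge2$ there are a bounded symmetric domain $\B$ of dimension $k$ and infinitely many commensurability classes $\FF$ of cocompact lattices in $\mathrm{Aut}(\B)$, taken up to conjugacy, with the following property. Every $\Gamma\in\FF$ has only isolated fixed points, and $W=\B/\Gamma$ is canonical with $\Ext^1(\Omega_W,\hol_W)=0$.
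\end{prop}

\begin{proof}
\underline{$k\ge3$.} Take a totally real field $F$ of degree $k$ with no non-trivial automorphism. As in Grunewald's appendix, take a totally indefinite division quaternion algebra $B$ over $F$ containing none of the finitely many quadratic extensions $F(\zeta_m)$, $m\ge3$. There are infinitely many choices. Let $\FF$ be the associated class of lattices acting on the polydisc.

An element of $\Gamma\in\FF$ normalizes an arithmetic subgroup, hence its $\Q$-span $B$. It acts trivially on $F$, so it lies in $B^*/F^*$. If it has finite order $m\ge3$, it generates $F(\zeta_m)$, which is excluded. So the non-trivial stabilizers act as $\pm1$ on the tangent space, and $W$ is terminal.

Let $S\to W$ be a Galois cover with $S$ a smooth quotient of $\B$. Since $k\ge3$, removing finitely many points from $S$ does not change $H^1(T_S)$. Thus $\Ext^1(\Omega_W,\hol_W)$ embeds into $H^1(S,T_S)$, which vanishes \cite{ms}.

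\smallskip
\underline{$k=2$.} Let $\B$ be the ball, and fix a large number $\rho$. For a prime $p$ split in $K=\Q(\sqrt{-1})$, let $B$ be the division algebra of degree $3$ over $K$ with invariants $\pm1/3$ at the two places over $p$ and no other ramification. Give it an involution of the second kind of signature $(2,1)$. All lattices in the resulting class $\FF$ lie in $B^*/K^*$ \cite{bor}.

Suppose that $g\in B^*\setminus K$ represents an element of such a lattice moving some point by at most $\rho$. The characteristic polynomial of $\mathrm{Ad}(g)$ is integral, with roots bounded in terms of $\rho$. So the ratios of the eigenvalues of $g$ lie in a finite set independent of $p$.

If $\tr g=\tr g^{-1}=0$, then $g^3\in K$. Otherwise $g/\tr g$ or $g\tr g^{-1}$ has its characteristic polynomial in a finite list, so $K(g)$ lies in a finite list of cubic extensions of $K$. Choose $p$ completely split in all of them. Then none embeds in $B$, and so $g^3\in K$ in all cases. There are infinitely many such $p$.

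Consequently every elliptic element has eigenvalues proportional to $1,\omega,\omega^2$, with $\omega$ a primitive cube root of unity. It has a unique fixed point, and $W$ has only $A_2$ singularities.

Suppose that elliptic elements $\gamma,\gamma'\in\Gamma$ have fixed points at distance $\le\rho/4$. Then $\gamma$, $\gamma'$, $\gamma\gamma'$ and $\gamma\gamma'^{-1}$ all have cube $1$. These relations define a group of order $27$, so $\gamma$ and $\gamma'$ have a common fixed point. Thus distinct fixed points are more than $\rho/4$ apart.

Take a smooth Galois cover $S\to W$ of injectivity radius $>\rho$, and let $\Sigma\subset S$ be the set of fixed points. Since $H^1(T_S)=0$ \cite{cv}, we have
$$\Ext^1(\Omega_W,\hol_W)\subset H^1(S\setminus\Sigma,T_S)=\ker\big(H^2_\Sigma(T_S)\to H^2(T_S)\big).$$
The local deformations of an $A_2$ singularity form a finite-dimensional space. So this subspace is killed by $\mathfrak m_\Sigma^c$, for an absolute constant $c$. By duality it is zero provided that $H^0(K_S\otimes\Omega^1_S)$ generates the $c$-jets along $\Sigma$.

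To prove this we argue as in \cite{ht}. In a suitable normalization of the metric $\omega_S$, the Nakano curvature form of $\Omega^1_S$ is $|u|^2+|\tr u|^2\ge|u|^2$. Around each point of $\Sigma$ take ball coordinates $z$, and cut off the plurisubharmonic function $(c+2)\log|z|^2$ between the distances $\rho/8-1$ and $\rho/8$.

The function $\log|z|^2$ and its gradient tend to zero at infinity. So for large $\rho$ the sum $\varphi$ of these cut-off functions satisfies $i\partial\bar\partial\varphi\ge-\omega_S/2$. The $L^2$ vanishing theorem \cite{dem} gives $H^1(K_S\otimes\Omega^1_S\otimes\mathcal I(\varphi))=0$. The multiplier ideal is $\mathcal I(\varphi)=\mathfrak m_\Sigma^{c+1}$, so the jets are generated.
\end{proof}

For a canonical variety $X$ with $\kappa(X)=k$, let $W(X)$ be the Proj of its canonical ring and $\A$ the natural ample $\Q$-divisor on it. By \cite[proof of Theorem 5.2]{fm} and \cite{bchm}, for every small rational $\eta>0$ there is a klt pair $(W(X),\Theta)$ with $K_{W(X)}+\Theta\sim_\Q(1+\eta)\A$. In particular
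\begin{equation}\label{fm}
(\A-K_{W(X)})\cdot\A^{k-1}\ge0 .
\end{equation}
A klt boundary exists likewise on relative canonical models \cite[Theorem 2.1]{hx}.

Fix $\FF$ as in Proposition \ref{lattices}. Let $\CC_\FF$ consist of the canonical $n$-folds $X$ such that $W(X)\cong\B/\Gamma$ for some $\Gamma\in\FF$, and $\A\equiv K_{W(X)}$. It contains the product of $\B/\Gamma$ with an abelian variety of dimension $n-k$. Since $W(X)$ determines $\Gamma$ up to conjugacy, different $\FF$ give disjoint collections. It remains to show that $\CC_\FF$ is closed under (2) and (3).

\step{Quasi-\'etale morphisms.} A finite quasi-\'etale map $X_2\to X_1$ makes the canonical ring of $X_2$ finite over that of $X_1$. So it induces a finite map $g:W_2\to W_1$ with $\A_2=g^*\A_1$.

If $X_1\in\CC_\FF$, then $K_{W_2}-\A_2$ is numerically the ramification divisor. By \eqref{fm} this divisor is zero. So $g$ is quasi-\'etale and $X_2\in\CC_\FF$.

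If $X_2\in\CC_\FF$, we may therefore assume that the cover is Galois, with group $G$. Then $W_1=W_2/G$. Automorphisms of $W_2$ lift to $\B$, so $W_1=\B/\Gamma_1$ with $\Gamma_1\in\FF$. Hence $g$ is quasi-\'etale and $\A_1\equiv K_{W_1}$.

\step{Deformations.} Let $\X\to T$ be a family with $X_0\in\CC_\FF$, and put $W=W(X_0)$. By (F1), the relative canonical model $\W\to T$ is flat with fibres $W(X_t)$. By rigidity, the fibres near $0$ are isomorphic to $W$, with $\A\equiv K$. After a finite base change, the generic fibres of $\W$ and $W\times T$ are isomorphic, again with $\A\equiv K$.

Since $W$ is canonical with ample canonical class, it is not uniruled. So by (F3) no divisor $W\times t$ is exceptional over $\W$, and the two total spaces are isomorphic in codimension one. The variety $W\times T$ is $\Q$-factorial. On it, the transform of $\A$ is numerically $K_W$ on each fibre, hence relatively ample. Thus $\W\cong W\times T$, and every $X_t$ lies in $\CC_\FF$. \qed

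\section{Proof of Theorem \ref{three}}

\step{Step I) Ruled threefolds.} Let $S$ be a smooth projective surface. A general projection $S\to\PP^2$ has simple ramification, and its branch curve $B$ has only nodes and cusps \cite{cf}. The degree of $B$ is even, so there is a double plane $D$ branched along $B$. It has Du Val singularities.

Let $X_1$ be the quotient of $D\times\PP^1$ by the product of the covering involution and $u\mapsto-u$. It is Gorenstein with rational singularities, hence canonical. The map $X_1\to\PP^2$ is equidimensional, has a section, and has double fibres over $B$.

By Abhyankar's lemma, the normalization of $X_1\times_{\PP^2}S$ is quasi-\'etale over $X_1$. These two threefolds are birational to $S\times\PP^1$ and to $\PP^3$, which are therefore equivalent.

\step{Step II) Conic bundles.} Write the generic fibre as $ax^2+by^2+cz^2=0$ over $\C(S)$. Blow up $S$ until the divisors of $a,b,c$ have normal crossings. Let $A$ be the sum of the curves along which the order of $a$ differs in parity from the orders of both $b$ and $c$. Define $B$ and $C$ likewise.

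Multiplying the coefficients by squares and by a common factor, we make them sections of one very ample bundle $H$, with divisors $A+2A'$, $B+2B'$, $C+2C'$. Here $A',B',C'$ are general very ample curves. This defines a model $X_0\subset S\times\PP^2$.

Consider a singular point of $X_0$, say in the chart $z=1$. All three terms vanish there. At most two of the curves pass through a point of $S$, so we may assume that $a$ is a unit. Locally $X_0$ is then $x^2+m_1+m_2=0$, where $m_1,m_2$ are monomials in disjoint variables with exponents $\le2$. The log canonical threshold of $m_1+m_2$ is $1$. So the double cover $X_0$ is klt and Gorenstein, hence canonical.

A general member of $|H\boxtimes\hol(2)|$ without the term $x^2$ has only nodes, and it has a section. The canonical members of the linear system form an open, hence connected, set. Now apply Step I.

\step{Step III) Del Pezzo fibrations.} The generic fibre is a del Pezzo surface over the function field of a curve $C$. Its rational points are dense \cite{ghs}, \cite[IV.6.10]{kol}. Blowing up general ones, we may assume that it has degree $1$. It then has an equation
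$$y^2=x^3+a_4(u,v)x+a_6(u,v),$$
with binary forms $a_4,a_6$ of degrees $4$ and $6$.

Regard this as a Weierstrass model over $\Sigma=C\times\PP^1$, with fundamental line bundle $\mathcal M\boxtimes\hol(1)$. We choose $\mathcal M$ so that the model is minimal, that is, $\mathfrak a=(a_4^3,a_6^2)$ has order $<12$ along every curve. Substitute $\phi u$ for $u$, where $\phi\in\C(C)$ has its zeros and poles at general points. Each pole raises $\deg\mathcal M$ by one and the zeros have no effect. So we may assume that $\mathcal M$ is very ample.

We claim that every minimal model of this shape is canonical. Near a fibre $\Phi=\{t=0\}$ of $\Sigma\to C$ write $\mathfrak a=t^e\mathfrak a'$, with $e<12$ maximal. The ideal $\mathfrak a'|_\Phi$ contains a non-zero form of degree $12$. By inversion of adjunction, $(\Sigma,\Phi+\frac1{12}\mathfrak a')$ is lc near $\Phi$. Together with minimality, this shows that $(\Sigma,\frac1{12}\mathfrak a)$ is klt.

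By Kodaira's formula, this pair computes the discriminant divisor of the elliptic fibration on every birational model of $\Sigma$. So the Weierstrass model is klt \cite[Theorem 3.1]{amb}. It is Gorenstein, which proves the claim.

The canonical models form an open subset of the vector space of pairs $(a_4,a_6)$. By the claim this subset contains ours, and also
$$y^2=x^3+v^5(s_1u+s_2v),$$
where $s_1,s_2\in H^0(\mathcal M^6)$ have no common zero. Solving for $u$ shows that this last threefold is birational to $C\times\PP^2$. So Step I applies.

Finally, a uniruled threefold is birational to a Mori fibre space. If the base is a point, the threefold is rationally connected \cite{hm}. This gives the last assertion. \qed

\section{Remarks and questions}

1) The constant $n_0$ comes from the estimates of Section 3. We have not computed it.

2) The proofs cover all proper algebraic families, projective or not. They do not cover non-algebraic deformations, so we make no claim about the coarser relation $\C$-Q.E.D. of \cite{cat}.

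3) In dimension three, exactly two cases remain undecided.

\medskip
{\bf Question 1:} is every terminal Fano threefold of Picard number one equivalent to $\PP^3$?

\medskip
{\bf Question 2:} is every threefold of Kodaira dimension $0$ equivalent to an abelian threefold?

\end{document}
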